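\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{cond}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\cone}{\operatorname{cone}}

\title{An Exact Stability Criterion for Constrained L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A L\'evy process is kept inside a polyhedral cone by a Lipschitz continuous Skorohod map. We give an explicit integral test that is necessary and sufficient for the constrained process to have an invariant probability measure. Nothing is assumed about moments, regularity of tails or dependence between coordinates. The test is exact for all Harrison--Reiman networks, for all wedges in the plane, and whenever the workloads are positive on the cone. In dimension one it is Erickson's test. In higher dimension, stability is not determined by the laws of the individual workload inputs. The sufficiency part holds for every Lipschitz Skorohod map and allows state-dependent coefficients, so it also extends the stability theorem of Atar and Budhiraja to jump-diffusions without a first moment.
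\end{abstract}

\section{Introduction}

The subject of this paper is the process
\begin{equation}\label{eq:Z}
Z=\Gamma(z+X),
\end{equation}
where $X$ is a L\'evy process in $\R^n$ and $\Gamma$ is the Skorohod map of a convex polyhedral cone $G$. The map keeps a path in $G$ by pushing it in a fixed direction $d_i$ on the $i$th face, and we assume that it is Lipschitz continuous. We ask for which $X$ the process $Z$ has an invariant probability measure.

The basic example is the Harrison--Reiman network \cite{HR}. There $G=\R^n_+$, and the $d_i$ are the columns of $R=I-P^{\top}$, where the routing matrix $P$ is nonnegative, with zero diagonal and spectral radius less than one. The coordinates of $Z$ are the contents of $n$ stations. The coordinates of $R^{-1}Z$ are the \emph{workloads}: the $i$th is the amount that station $i$ must process before the present content has left the network. For general data, the workloads are the functions $z\mapsto v\cdot z$, where $v$ ranges over the set $\V$ of outer unit normals to the facets of
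\[
\C=\cone\{-d_1,\dots,-d_N\}.
\]

The known stability conditions involve the position of the mean relative to $\C$. Harrison and Williams \cite{HW} showed that a Brownian network is positive recurrent if and only if its drift lies in the interior $\C^o$. Networks with L\'evy or stationary input were treated under the same condition in \cite{Ke,KW,KR}. For general Lipschitz maps the cone $\C$ was identified by Budhiraja and Dupuis \cite{BD}, and state-dependent diffusions were covered by Atar, Budhiraja and Dupuis \cite{ABD}. The work closest to ours is that of Atar and Budhiraja \cite{AB}. Adapting the Lyapunov function of Dupuis and Williams \cite{DW}, they reached jump-diffusions with only a first moment. For \eqref{eq:Z} they obtain stability if $EX_1\in\C^o$ and transience if $EX_1\notin\C$.

As far as we know, a criterion valid for \emph{every} L\'evy process has been available only in dimension one. There $Z$ is stable if and only if $X_t\to-\infty$, and this is decided by the integral test of Erickson \cite{Er}, which followed work of Kesten \cite{Kes}. See \cite[Chapter 4]{Do} for continuous time and \cite{DF} for another proof. One might expect the general answer to be that $v\cdot X_t\to-\infty$ for each $v\in\V$. This is false already for two stations.

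Here is the answer for a network with irreducible routing. Let $\nu$ be the L\'evy measure of $X$, and put
\[
m(r)=1+\min_{v\in\V}\int_{|x|>1}\big((v\cdot x)^-\wedge r\big)\,\nu(dx),\qquad
\kappa(r)=\nu\{|x|>1:\ v\cdot x<-r\text{ for all }v\in\V\},
\]
\[
D(r)=\int_0^r\exp\Big(-\int_s^r\frac{\kappa(y)}{m(y)}\,dy\Big)\frac{ds}{m(s)} .
\]
Exclude the degenerate case in which some $v\cdot X$ vanishes identically. Then \emph{$Z$ has an invariant probability measure if and only if
\begin{equation}\label{eq:intro}
\int_{|x|>1}D\Big(\max_{v\in\V}(v\cdot x)^+\Big)\,\nu(dx)<\infty
\end{equation}
and every integrable $v\cdot X_1$ has negative mean.} Theorem \ref{th:main} gives the general form, with one such integral for each communicating class of stations. It also determines mean hitting times up to constants.

The number $D(r)$ is the mean lifetime of a particle that starts at $r$, moves down with speed $m$, and is killed at rate $\kappa$ or on reaching $0$. This reflects the two ways in which a network empties. A large negative jump that misses some workload only moves fluid around a feedback loop. However large it is, it reduces the content by no more than a bounded factor. A jump that is large in all workloads at once empties the network. If $n=1$, then $\kappa=m'$, so $D(r)=r/m(r)$ and \eqref{eq:intro} is Erickson's integral. If $n\ge2$, then $D(r)$ can exceed $r/m(r)$ by a factor $\log r$, which recalls the logarithmic conditions for perpetuities \cite{GM}. In particular, two inputs with the same workload marginals can fall on opposite sides of the test (Example \ref{ex:dep}).

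The proof rests on matching upper and lower bounds for the time needed to drain a large state. The upper bound uses a deterministic contraction lemma. Its starting point is a device of \cite[Theorem 3.1]{ABD}, where a constrained path is multiplied by an increasing function of time. There the velocity stays uniformly inside $\C$. Here the input may consist of a few very large jumps along the boundary of $\C$, and different workloads may live on unrelated scales. We pass from draining to stability by a drift inequality over a state-dependent time step, as in \cite{MT,Dai}.

Two questions are not settled here. When the test fails, we do not separate null recurrence from transience; for critical Jackson networks this was recently done by Popov \cite{Po}. Also, for Lipschitz data that violate Condition \ref{c:adm} below and input of infinite mean, our necessary and sufficient conditions need not agree. Example \ref{ex:fail} shows that the main theorem is false without some such condition.

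Section 2 contains the assumptions, results and examples. In Section 3 the theorems are derived from two estimates on the draining time, which are proved in Section 4. Elementary verifications are collected in the appendix.

We write $\Delta X_t=X_t-X_{t-}$ and $\tau_A=\inf\{t\ge0:Z_t\in A\}$, and $E_z$ refers to the initial state $z$. All paths are right continuous with left limits. For a closed convex cone $K$, a \emph{$K$-path} is a path $k$ with $k(0)=0$ and $k(t)-k(s)\in K$ for all $s\le t$. The letter $\alpha$ stands for finite positive constants, not always the same.

\section{Setting and results}

Let $G=\{z\in\R^n:z\cdot n_i\ge0,\ i=1,\dots,N\}$ have nonempty interior and contain no line, and let $d_i\cdot n_i>0$. For $z\in G$ put $d(z)=\cone\{d_i:z\cdot n_i=0\}$, which is $\{0\}$ at interior points.

\begin{defn}
Given a path $\psi$ with $\psi(0)\in G$, a path $\phi=\psi+\eta$ solves the Skorohod problem if it takes values in $G$, the path $\eta$ starts at $0$ and has locally bounded variation, and $(d\eta/d|\eta|)(t)\in d(\phi(t))$ for $d|\eta|$-almost every $t$.
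\end{defn}

The next condition is in force throughout.

\begin{cond}\label{c:reg}
The cone $\C$ has nonempty interior. Every $\psi$ has a unique solution $\Gamma(\psi)$, and for some $\ell\ge1$,
\[
\sup_t|\Gamma(\psi_1)(t)-\Gamma(\psi_2)(t)|\le\ell\sup_t|\psi_1(t)-\psi_2(t)| .
\]
\end{cond}

It holds for Harrison--Reiman networks (\cite{HR}, \cite[Chapter 14]{Wh}) and for normal reflection; see \cite{DI} for these and further cases. By uniqueness, the Lipschitz bound also holds on each interval $[0,T]$, and a solution can be restarted from its value at any time. Hence \eqref{eq:Z} defines a strong Markov process. It is Feller, in the sense that its transition operators preserve bounded continuous functions.

Let $\pi(x)=\Gamma(x1_{[1,\infty)})(1)$. This is the unique point of $G$ with $\pi(x)-x\in d(\pi(x))$. The map $\pi$ is $\ell$-Lipschitz, is the identity on $G$, and vanishes exactly on $\C$. In particular $G\cap\C=\{0\}$. Every solution satisfies $\phi(t)=\pi(\phi(t-)+\Delta\psi(t))$.

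We have $\C=\{x:v\cdot x\le0\text{ for all }v\in\V\}$. Since $v\cdot d_i\ge0$, each $v\cdot\eta$ is nondecreasing, so that
\begin{equation}\label{eq:mono}
v\cdot(\phi(t)-\phi(s))\ge v\cdot(\psi(t)-\psi(s))\quad(s\le t),\qquad v\cdot\pi(x)\ge v\cdot x .
\end{equation}
Fix a vector $e$ with $v\cdot e\ge1$ for all $v\in\V$. Note that $|e|\ge1$.

We next describe which workloads feed which. Let $\preceq$ be a preorder on $\V$, that is, a reflexive and transitive relation. Write $u\sim v$ if $u\preceq v$ and $v\preceq u$, and define
\[
w_v(x)=\max_{u\preceq v}(u\cdot x)^+,\qquad K_v=\{x\in\R^n:w_v(x)=0\}.
\]
The function $w_v$ is $1$-Lipschitz, $K_v$ is a convex polyhedral cone, and $x-w_v(x)e\in K_v$. If $u\preceq v$, then $\C\subset K_v\subset K_u$.

Call the preorder \emph{admissible} if $\pi(K_v)\subset K_v$ for all $v$. The \emph{trivial} preorder, in which all elements are equivalent, has $K_v=\C$ and is always admissible. The \emph{natural} preorder is defined by
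\[
u\preceq v\quad\Longleftrightarrow\quad\text{every $z\in G$ with $u\cdot z>0$ has $v\cdot z>0$.}
\]

\begin{cond}\label{c:adm}
The natural preorder is admissible.
\end{cond}

\begin{prop}\label{p:cases}
Condition \ref{c:adm} holds in each of the following cases.
\begin{enumerate}
\item Harrison--Reiman networks. Here $v_i$ is proportional to the $i$th row of $R^{-1}$, and $v_j\preceq v_i$ if and only if $j\to i$, meaning that $(P^k)_{ji}>0$ for some $k\ge0$.
\item Every workload is positive on $G\setminus\{0\}$. This includes orthants for which $R^{-1}$ has positive entries, and normal reflection when $z\cdot z'>0$ for all nonzero $z,z'\in G$.
\item $n=N=2$.
\end{enumerate}
\end{prop}

Let $X$ be a L\'evy process with $X_0=0$ and L\'evy measure $\nu$. Given a preorder, define for $r\ge0$
\[
\bar m_u(r)=1+\int_{|x|>1}\big((u\cdot x)^-\wedge r\big)\,\nu(dx),\qquad m_v(r)=\min_{u\sim v}\bar m_u(r),
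\]
\[
\kappa_v(r)=\nu\{|x|>1:\ u\cdot x<-r\text{ for all }u\sim v\},
\]
\begin{equation}\label{eq:D}
D_v(r)=\int_0^r\exp\Big(-\int_s^r\frac{\kappa_v(y)}{m_v(y)}\,dy\Big)\frac{ds}{m_v(s)},\qquad
V(x)=\sum_{v\in\V}D_v(w_v(x)).
\end{equation}

\begin{cond}[The test]\label{c:test}\leavevmode
\begin{enumerate}
\item[(i)] $\int_{|x|>1}V(x)\,\nu(dx)<\infty$.
\item[(ii)] $E(v\cdot X_1)<0$ for every $v\in\V$ with $E|v\cdot X_1|<\infty$.
\end{enumerate}
\end{cond}

Call $X$ \emph{nondegenerate} if none of the processes $v\cdot X$, $v\in\V$, vanishes identically. The main result is the following.

\begin{theorem}\label{th:main}
Assume Condition \ref{c:adm}, and use the natural preorder. Let $X$ be any nondegenerate L\'evy process and let $Z$ be given by \eqref{eq:Z}. The following are equivalent.
\begin{enumerate}
\item[(a)] $Z$ has an invariant probability measure.
\item[(b)] The laws of $Z_t$, $t\ge0$, are tight for some, and then every, initial state.
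\item[(c)] There is a compact set $A\subset G$ such that $E_z\tau_A<\infty$ for all $z\in G$.
\item[(d)] Condition \ref{c:test} holds.
\end{enumerate}
In that case there are a compact set $A$ and a constant $\alpha$ such that
\begin{equation}\label{eq:two}
\alpha^{-1}V(z)-\alpha\le E_z\tau_A\le\alpha V(z),\qquad z\in G .
\end{equation}
\end{theorem}

Each half of the theorem has a version that does not need Condition \ref{c:adm}. In the first we also allow state-dependent input. Let $X$ be a L\'evy process relative to a filtration $(\F_t)$ satisfying the usual conditions. Let $U$ be an adapted $\C$-path. Let $M$ be an adapted process with $M_0=0$ such that, for some finite deterministic $\eps(t)\to0$ and all integers $j\ge0$, $t\ge1$,
\begin{equation}\label{eq:M}
E\Big[\sup_{s\le t}|M_{j+s}-M_j|\ \Big|\ \F_j\Big]\le t\,\eps(t).
\end{equation}
Both $U$ and $M$ may depend on the past of the constrained process.

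\begin{theorem}\label{th:suff}
Suppose that Condition \ref{c:test} holds for some admissible preorder, and let $Z=\Gamma(z+X+U+M)$. There are a compact set $A\subset G$ and a constant $\alpha$, depending only on $\Gamma$, the preorder, the law of $X$ and $\eps(\cdot)$, such that
\begin{equation}\label{eq:suff}
E\tau_A\le\alpha V(z),\qquad \liminf_{T\to\infty}\frac1T\sum_{j=0}^{T-1}P(Z_j\in A)>0 .
\end{equation}
If $Z$ is a Feller Markov process, it has an invariant probability measure.
\end{theorem}

\begin{theorem}\label{th:nec}
Let $X$ be a nondegenerate L\'evy process and let $Z$ be given by \eqref{eq:Z}. Then (a) and (b) are equivalent, and each of (a) and (c) implies Condition \ref{c:test} for the natural preorder.
\end{theorem}

Since $D_v(r)\le r$, part (i) of the test is automatic for integrable input. Using the trivial preorder in Theorem \ref{th:suff}, we obtain the following, which adds the boundary of $\C$ to \cite[Theorem 2.11]{AB}.

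\begin{cor}
If $X$ is nondegenerate and $E|X_1|<\infty$, then each of (a), (b), (c) is equivalent to $EX_1\in\C^o$. Condition \ref{c:adm} is not needed.
\end{cor}

\begin{remark}
Theorem \ref{th:suff} contains the main result of \cite{AB}, their Theorem 2.13. The input there is $\int_0^t\tilde\beta(Z_s)ds+M_t$, with $v\cdot\tilde\beta\le-\delta<0$ for all $v$. The martingale $M$ is the sum of a Brownian integral with bounded integrand and two compensated Poisson integrals. Their integrands are bounded by $\rho$ and $\rho^2$, where $\int\rho^2dF<\infty$ and $F$ is the intensity measure. Splitting the last integral according to whether $\rho^2\le r$ bounds the left side of \eqref{eq:M} by $\alpha_r\sqrt t+2t\int_{\rho^2>r}\rho^2dF$, for every $r$. So \eqref{eq:M} holds. Now take $X_t=-\delta'te$ and $U_t=\int_0^t(\tilde\beta(Z_s)+\delta'e)ds$, with $\delta'>0$ small.

The theorem also admits nonintegrable state-dependent jumps. It suffices that each of them differ from the corresponding jump of $X$ by an element of $\C$; the differences are put into $U$.
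\end{remark}

\begin{remark}
The recursion $Z_{j+1}=\pi(Z_j+\zeta_{j+1})$ with i.i.d.\ steps has the same invariant laws as a constrained compound Poisson process. So the test applies to it, with $\nu$ the law of $\zeta_1$.

In a Harrison--Reiman network satisfying (a)--(d), the invariant law is unique and $Z_t$ converges to it in distribution. Indeed, by tightness and \eqref{eq:mono}, no $v\cdot X$ drifts to $+\infty$. By nondegeneracy each has lower limit $-\infty$. It is shown in \cite{KR} that solutions with different initial states then differ by a quantity tending to zero.
\end{remark}

In the examples, $G=\R_+^n$, $R$ is the matrix with columns $d_i$, and $\xi=R^{-1}X$.

\begin{example}[Power tails]
Consider a Harrison--Reiman network. Let the L\'evy measure of $\xi_i$ have right tail of order $r^{-a_i}$ and left tail of order $r^{-b_i}$, where $0<a_i,b_i<1$. By Lemma \ref{l:D} below, $D_{v_i}(r)$ is of order $r^b$, where $b$ is the largest $b_j$ in the communicating class of $i$. So $Z$ is stable if and only if
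\[
a_j>b_i\quad\text{whenever } j\to i .
\]
By contrast, all the $\xi_i$ drift to $-\infty$ as soon as $a_i>b_i$ for each $i$.
\end{example}

\begin{example}[Dependence matters]\label{ex:dep}
Take two stations with $P_{12}=P_{21}\in(0,1)$, and $\xi_i=S-T_i$. Here $S,T_1,T_2$ are increasing compound Poisson processes, and $S$ is independent of $(T_1,T_2)$. For large $r$, let jumps above $r$ have rate $(\log r)^{-a}$ for $S$ and rate $(\log r)^{-1}$ for the identically distributed $T_1$ and $T_2$. Then $m(r)$ is of order $r/\log r$.

If $T_1=T_2$, then $\kappa=m'$ and $D(r)$ is of order $\log r$. The network is stable if and only if $a>1$. If $T_1$ and $T_2$ are independent, then $\kappa=0$ and $D(r)$ is of order $(\log r)^2$. The network is stable if and only if $a>2$. Each process $\xi_i$ has the same law in the two cases.
\end{example}

\begin{example}[Condition \ref{c:adm} cannot be dropped]\label{ex:fail}
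Let
\[
R=\begin{pmatrix}1&0&0\\-1&1&0\\1&-1&1\end{pmatrix},\qquad \xi(t)=\big(S(t)-T_1(t),\,-T_2(t),\,-t\big),
\]
where $S,T_1,T_2$ are independent stable subordinators of indices $a,b,b$, and $0<b<a<1$. We show in the appendix that the test holds for the natural preorder, while (a), (b) and (c) fail.
\end{example}

\section{Proofs of the main results}

We first state the ingredients. Lemma \ref{l:D} is proved in the appendix, the other lemmas at the end of this section, and the two propositions in Section 4.

\begin{lemma}\label{l:D}
Fix a preorder and $v\in\V$, and omit the index $v$. The functions $m$ and $D$ are continuous and nondecreasing, $D$ is subadditive, and $D(r)\to\infty$. For $\lambda\ge1$ we have $m(\lambda r)\le\lambda m(r)$ and $D(\lambda r)\le\lambda D(r)$. Moreover,
\begin{equation}\label{eq:D1}
\frac r{m(r)}\le D(r)\le\int_0^r\frac{ds}{m(s)}\le r,\qquad \kappa(r)D(r)\le1,
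\end{equation}
\begin{equation}\label{eq:D2}
D(2r)-D(r)\ge\frac{r}{3m(r)}\big(1-\kappa(r)D(r)\big),
\end{equation}
\begin{equation}\label{eq:D3}
D(r)-D(s)\le\frac{r}{m(s)}\big(1-\kappa(r)D(s)\big),\qquad s\le r .
\end{equation}
\end{lemma}

\begin{lemma}\label{l:inv}
Let the preorder be admissible and put $L=\ell^2|e|$. If $z\in G$, $k$ is a $K_v$-path and $f$ is a path with $f(0)=0$, then
\[
w_v\big(\Gamma(z+k+f)(t)\big)\le L\Big(w_v(z)+\sup_{s\le t}|f(s)|\Big).
\]
In particular, a solution driven by a $K_v$-path stays in $K_v$ once it has entered it.
\end{lemma}

For each $v$ we shall compare $X$ with a $K_v$-path of the form
\begin{equation}\label{eq:k}
k_t=bt+\sum_{s\le t}\big(\Delta X_s-w_v(\Delta X_s)e\big)1_{\{|\Delta X_s|>\rho\}},
\qquad \rho\ge1,\quad u\cdot b<0\text{ for all }u\preceq v .
\end{equation}

\begin{lemma}\label{l:dec}
Assume Condition \ref{c:test}. For each $v$ one can choose $\rho$ and $b$ in \eqref{eq:k} so that $ED_v(\sup_{s\le t}|X_s-k_s|)$ is finite, and is $o(t)$ as $t\to\infty$.
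\end{lemma}

\begin{lemma}\label{l:ret}
If the process \eqref{eq:Z} satisfies (a) or (c), then there are a compact set $A$ and a point $y\in G$ with
\[
\int_{|x|>1}E_{\pi(y+x)}\tau_A\ \nu(dx)<\infty .
\]
\end{lemma}

The next two results say that $V$ measures the draining time.

\begin{prop}\label{p:up}
Let the preorder be admissible, fix $v$, and let $k$ be as in \eqref{eq:k}. There is a constant $\alpha$ with the following property. For every $\F_0$-measurable $\phi_0\in G$ and every adapted $\C$-path $U$, the first time $\sigma$ at which $\phi=\Gamma(\phi_0+k+U)$ is in $K_v$ satisfies $E[\sigma\mid\F_0]\le\alpha V(\phi_0)$. The constant does not depend on the filtration.
\end{prop}

\begin{prop}\label{p:low}
Use the natural preorder, and let $Z$ be given by \eqref{eq:Z}. For every compact set $A$ there is a constant $\alpha$ such that $E_z\tau_A\ge\alpha^{-1}V(z)-\alpha$ for all $z\in G$.
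\end{prop}

\begin{proof}[Proof of Theorem \ref{th:suff}]
Fix $v$, take $k$ from Lemma \ref{l:dec}, and put $f=X-k$. Given integers $j\ge0$ and $t\ge1$, let $\phi$ be the solution that starts at $Z_j$ and is driven by the increments of $k+U$ after time $j$. Let $\sigma$ be its hitting time of $K_v$. By Lemma \ref{l:inv}, $w_v(\phi_t)\le Lw_v(Z_j)1_{\{\sigma>t\}}$. The inputs of $Z_{j+\cdot}$ and $\phi$ differ by the increments of $f+M$. So Condition \ref{c:reg} and Lemma \ref{l:D} give
\[
D_v(w_v(Z_{j+t}))\le LV(Z_j)1_{\{\sigma>t\}}+\ell D_v\Big(\sup_{s\le t}|f_{j+s}-f_j|\Big)+\ell\sup_{s\le t}|M_{j+s}-M_j| .
\]
By Proposition \ref{p:up}, $P(\sigma>t\mid\F_j)\le\alpha V(Z_j)/t$. The increments of $f$ after time $j$ are independent of $\F_j$ and distributed as $f$. Summing over $v$, we find $\alpha_1\ge1$ and a finite deterministic $\eps_1(t)\to0$ such that
\begin{equation}\label{eq:step}
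E[V(Z_{j+t})\mid\F_j]\le\frac{\alpha_1V(Z_j)^2}{t}+t\,\eps_1(t).
\end{equation}

Put $t(y)=\max\{1,\lceil4\alpha_1V(y)\rceil\}$. Choose $V_0\ge1$ so that $\eps_1(t)\le1/(20\alpha_1)$ for $t\ge4\alpha_1V_0$, and let $A=\{y\in G:V(y)\le V_0\}$. As $G\cap\C=\{0\}$, we have $\max_v v\cdot y\ge|y|/\alpha$ on $G$. Since each $D_v$ tends to infinity, $A$ is compact.

Evaluate the right side of \eqref{eq:step} at $Z_j=y$ and $t=t(y)$. If $y\notin A$, then $t(y)\le5\alpha_1V(y)$, and the value is at most $V(y)/2\le V(y)-t(y)/(10\alpha_1)$. If $y\in A$, both the value and $t(y)$ are bounded. Define integer stopping times by $j_0=0$ and $j_{i+1}=j_i+t(Z_{j_i})$. It follows that, for some constant $B$,
\[
V(Z_{j_i})+\frac{j_i}{10\alpha_1}-B\sum_{l<i}1_A(Z_{j_l}),\qquad i\ge0,
\]
is a supermartingale. Stopping at the first $i$ with $Z_{j_i}\in A$, and using monotone convergence, gives $E\tau_A\le10\alpha_1V(z)$. Stopping at the first $i$ with $j_i\ge T$, which is at most $T$, gives
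\[
\frac{T}{10\alpha_1}\le V(z)+B\sum_{j<T}P(Z_j\in A).
\]
This proves \eqref{eq:suff}.

Suppose now that $Z$ is Feller, with semigroup $(P_t)$. Let $\mu$ be a vague subsequential limit of $\mu_T=T^{-1}\sum_{j<T}P(Z_j\in\cdot)$. Then $\mu(A)>0$. For continuous $g\ge0$ of compact support we have, along the subsequence, $\mu(P_1g)\le\liminf\mu_T(P_1g)=\mu(g)$. So $\mu P_1\le\mu$, and equality holds because the total masses are finite and equal. After normalization, $\int_0^1\mu P_s\,ds$ is an invariant probability measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nec}]
Solutions driven by the same input stay within $\ell$ times their initial distance. Hence (a) gives tightness from every initial state. Tightness from one state gives (a), by the last paragraph of the preceding proof.

Assume (a) or (c), and take $A$ and $y$ from Lemma \ref{l:ret}. By Proposition \ref{p:low}, $V(\pi(y+x))$ is $\nu$-integrable over $\{|x|>1\}$. By \eqref{eq:mono},
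\[
w_v(x)\le w_v(y+x)+|y|\le w_v(\pi(y+x))+|y| .
\]
Subadditivity of $D_v$ now gives part (i) of the test.

For part (ii), let $E|v\cdot X_1|<\infty$. Assume (c) first. Since $v\cdot\pi(v)\ge1$, there is $z\in G$ with $v\cdot z>1+\max_{y\in A}v\cdot y$. By \eqref{eq:mono}, when $Z$ starts at $z$, $\tau_A$ is at least the first time $\theta$ at which $v\cdot X\le-1$. So $E\theta<\infty$, and Wald's identity gives $E\theta\cdot E(v\cdot X_1)\le-1$.

Now assume (a), and take $Z=Z_0+X+\eta$ stationary. Then $v\cdot(Z_j-Z_0)/j\to0$ in probability, so $v\cdot\eta_j/j\to-E(v\cdot X_1)$ in probability. The unit-time increments of $v\cdot\eta$ form a nonnegative stationary sequence. By the ergodic theorem, $E(v\cdot\eta_1)=-E(v\cdot X_1)$. If this number were zero, then $v\cdot X_t=v\cdot(Z_t-Z_0)$ would be tight in $t$. A L\'evy process with this property vanishes identically, which is excluded. So $E(v\cdot X_1)<0$.
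\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Theorem \ref{th:suff} with $U=M=0$ shows that (d) implies (a), (c) and the upper bound in \eqref{eq:two}. The other implications are Theorem \ref{th:nec}. The lower bound is Proposition \ref{p:low}.
\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma \ref{l:inv}]
Suppose first that $z\in K_v$ and $f=0$. If $k$ is a step path, the solution is obtained by repeatedly adding an element of $K_v$ and applying $\pi$. By admissibility it stays in $K_v$. On a bounded interval, any $K_v$-path is a uniform limit of step paths obtained by sampling it, and these are $K_v$-paths. So the solution stays in $K_v$ for every $K_v$-path $k$.

In general let $z'=\pi(z-w_v(z)e)$. Then $z'\in G\cap K_v$ and $|z'-z|\le\ell|e|w_v(z)$. Compare $\Gamma(z+k+f)$ with $\Gamma(z'+k)$, using Condition \ref{c:reg} and the fact that $w_v$ is $1$-Lipschitz.
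\end{proof}

\begin{proof}[Proof of Lemma \ref{l:dec}]
Write $D,m,w$ for $D_v,m_v,w_v$. The L\'evy--It\^o decomposition gives
\[
X_t=b_\rho t+Y^\rho_t+\sum_{s\le t}\Delta X_s1_{\{|\Delta X_s|>\rho\}},\qquad b_\rho=b_1+\int_{1<|x|\le\rho}x\,\nu(dx),
\]
where $Y^\rho$ is a centered square integrable L\'evy process. Put $J^\rho_t=\sum_{s\le t}w(\Delta X_s)1_{\{|\Delta X_s|>\rho\}}$. Then
\[
f_t:=X_t-k_t=(b_\rho-b)t+Y^\rho_t+J^\rho_t\,e .
\]

\emph{Case 1: $m$ is unbounded.} By \eqref{eq:D1}, $D(r)=o(r)$. Take $\rho=1$ and $b=-e$. For $r>1$, Lemma \ref{l:D} gives
\[
D\Big(\sup_{s\le t}|f_s|\Big)\le D\Big(\sup_{s\le t}|f_s-J^r_se|\Big)+|e|\sum_{s\le t}D(w(\Delta X_s))1_{\{|\Delta X_s|>r\}} .
\]
The L\'evy process $f-J^re$ has bounded jumps, so its supremum has mean $O(t)$. The first term on the right therefore has mean $o(t)$. The second has mean $t|e|\int_{|x|>r}D(w(x))\nu(dx)$, and by part (i) of the test the integral tends to $0$ as $r\to\infty$.

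\emph{Case 2: $m$ is bounded.} Then $D(r)\ge r/\sup m$. By (i), $\delta_\rho=\int_{|x|>\rho}w\,d\nu$ is finite and tends to $0$. For $u\preceq v$ we have $(u\cdot x)^+\le w(x)$, and so $u\cdot b_\rho\to E(u\cdot X_1)\in[-\infty,\infty)$. This limit is negative by (ii). Hence $b=b_\rho+\delta_\rho e$ is allowed in \eqref{eq:k} for large $\rho$. With this choice, $f_t=Y^\rho_t+(J^\rho_t-\delta_\rho t)e$. Splitting off the compensated jumps with $|\Delta X|>r$ and applying Doob's inequality to the rest, we get
\[
E\sup_{s\le t}|f_s|\le\alpha_r\sqrt t+2|e|\delta_rt\qquad\text{for every }r>\rho .
\]
Since $D$ is bounded by the identity, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:ret}]
We may assume that $\nu\{|x|>1\}>0$. Let $\mu$ be an invariant law and take $Z$ stationary. Choose $\rho$ with $\mu\{|y|<\rho\}>0$, and let $A=\{y\in G:|y|\le\rho\}$. Consider the times $s$ with $|Z_{s-}|<\rho$ and $|\Delta X_s|>1$. For each of them let $\tau(s)=\inf\{t\ge0:Z_{s+t}\in A\}$. The process is in $A$ just before every such time, so the intervals $[s,s+\tau(s))$ are disjoint. Thus $\sum_{s\le T}(\tau(s)\wedge r)\le T+r$ for all $r>0$. By the strong Markov property and the compensation formula,
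\[
T\int_{|y|<\rho}\mu(dy)\int_{|x|>1}E_{\pi(y+x)}(\tau_A\wedge r)\,\nu(dx)\le T+r .
\]
Divide by $T$, let $T\to\infty$, and then let $r\to\infty$. This proves the lemma under (a).

Under (c), start from a point $z\in G$ at distance more than $\ell$ from $A$. Let $\zeta$ be the time of the first jump of $X$ of norm greater than $1$. The event $\{\sup_{t<\zeta}|X_t|\le1\}$ has positive probability, and on it $Z$ avoids $A$ before $\zeta$. The jump $\Delta X_\zeta$ is independent of this event and of $Z_{\zeta-}$. Its law is the normalized restriction of $\nu$ to $\{|x|>1\}$. Since $E_z\tau_A<\infty$, the strong Markov property shows that almost every value $y$ of $Z_{\zeta-}$ on this event has the required property.
\end{proof}

\section{Estimates on the draining time}

In this section we prove Propositions \ref{p:up} and \ref{p:low}. The first relies on a deterministic fact. Suppose that the input over some interval would move the state into $K_v$ if it arrived all at once. It need not do so when it arrives in pieces. However, a fixed number of such intervals halves $w_v$, whatever the sizes and the order of the pieces.

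\begin{lemma}\label{l:con}
Let the preorder be admissible and fix $v$. There is an integer $q$ with the following property. Let $k$ and $\chi$ be $K_v$-paths, where $k$ is the sum of a linear path and a step path, and let $\phi=\Gamma(z+k+\chi)$. If $0=t_0<t_1<\dots<t_q$ and
\begin{equation}\label{eq:round}
\phi(t_j)+k(t_{j+1})-k(t_j)\in K_v,\qquad 0\le j<q,
\end{equation}
then $w_v(\phi(t_q))\le w_v(z)/2$.
\end{lemma}

We first show how the lemma is used.

\begin{proof}[Proof of Proposition \ref{p:up}]
Fix $u\preceq v$. Note that $k$ and $U$ are $K_{u'}$-paths for all $u'\preceq v$. Say that a state is \emph{ready} if it lies in $K_{u'}$ for every $u'\preceq u$ with $u'\not\sim u$. By Lemma \ref{l:inv}, $\phi$ remains ready once it is ready. Let $\sigma_u$ be its hitting time of $K_u$. We claim that
\begin{equation}\label{eq:class}
E[\sigma_u\mid\F_0]\le\alpha D_u(w_u(\phi_0))\qquad\text{if $\phi_0$ is ready.}
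\end{equation}
This suffices. Indeed, list the equivalence classes in $\{u:u\preceq v\}$ so that each comes after all those below it, and wait for $\phi$ to enter the corresponding cones in turn. When the wait for $K_u$ begins, the state is ready for $u$, and $w_u\le Lw_u(\phi_0)$ by Lemma \ref{l:inv}. Applying \eqref{eq:class} at that stopping time bounds the conditional mean of the wait by $\alpha LV(\phi_0)$.

To prove the claim, write $w,m,\kappa,D$ for the functions with index $u$. For $a>0$ let $H(a)$ be the supremum of $E\sigma_u$ over all filtered spaces carrying $X$, all adapted $\C$-paths $U$, and all ready $\F_0$-measurable $\phi_0$ with $w(\phi_0)\le a/L$. This setting is preserved if we restart at a finite stopping time and condition on an event observed by then. It is enough to find a constant $B$ such that
\begin{equation}\label{eq:H}
H(a)\le BD(2a),\qquad a>0 .
\end{equation}
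Then \eqref{eq:class} follows by conditioning on $\F_0$-events contained in $\{2^{i-1}<w(\phi_0)\le2^i\}$, $i\in\mathbb Z$.

\emph{Step 1: halving.} Let $\phi_0$ be ready and $w(\phi_0)\le a/L$, so that $w(\phi_t)\le a$ for all $t$. Put $t_0=0$ and
\[
t_{j+1}=\inf\{t>t_j:\ u'\cdot(k_t-k_{t_j})\le-a\text{ for all }u'\sim u\}.
\]
Since $\phi$ is ready, \eqref{eq:round} holds for the cone $K_u$. By Lemma \ref{l:con}, $w(\phi_{t_q})\le a/(2L)$.

For $u'\sim u$, the process $-u'\cdot k$ is a subordinator with drift $-u'\cdot b>0$. When $|\Delta X|>\rho$ it jumps by at least $(u'\cdot\Delta X)^-$, because $w_v(x)\,u'\cdot e\ge(u'\cdot x)^+$. Truncate its jumps at $a$. This does not change the first time it reaches $[a,\infty)$, and the truncated value at that time is at most $2a$. The truncated process has mean, per unit time, at least
\[
-u'\cdot b+\int_{|x|>\rho}\big((u'\cdot x)^-\wedge a\big)\nu(dx)\ \ge\ \bar m_{u'}(a)/\alpha,
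\]
where $\alpha$ does not depend on $a$. By Wald's identity the passage time has mean at most $2\alpha a/m(a)$. Summing over $u'$ and $j$, we get
\begin{equation}\label{eq:tq}
Et_q\le\alpha_2\,a/m(a)\le\alpha_2a .
\end{equation}
Repeat this procedure with $a/2,a/4,\dots$. The total duration has mean at most $2\alpha_2a$. At its end $w(\phi)\le a2^{-i}$ for every $i$, by Lemma \ref{l:inv}. Hence $H(a)\le2\alpha_2a$. By \eqref{eq:D1}, this gives \eqref{eq:H} for $a\le\rho$, provided that $B\ge\alpha_2m(2\rho)$.

\emph{Step 2: emptying in one jump.} Let $a>\rho$. Let $\zeta$ be the first time at which $u'\cdot\Delta X<-a$ for all $u'\sim u$. Such jumps have norm greater than $\rho$ and occur at rate $\kappa(a)$. At time $\zeta$ we have $\phi_{\zeta-}+\Delta k_\zeta+\Delta U_\zeta\in K_u$, so $\phi_\zeta\in K_u$ by admissibility. Put $\bar\theta=E(t_q\wedge\zeta)$. Optional stopping for the Poisson process counting these jumps gives $P(\zeta\le t_q)=\kappa(a)\bar\theta$. Therefore
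\[
H(a)\le\bar\theta+\big(1-\kappa(a)\bar\theta\big)H(a/2).
\]
Suppose that \eqref{eq:H} holds at $a/2$ and that $B\ge\max\{1,3\alpha_2\}$. Using \eqref{eq:tq}, $\kappa D\le1$ and \eqref{eq:D2}, we obtain
\begin{align*}
H(a)&\le BD(a)+\bar\theta\big(1-B\kappa(a)D(a)\big)
\le BD(a)+\frac{\alpha_2a}{m(a)}\big(1-\kappa(a)D(a)\big)\\
&\le BD(a)+3\alpha_2\big(D(2a)-D(a)\big)\le BD(2a).
\end{align*}
Induction over the intervals $(2^{i}\rho,2^{i+1}\rho]$, $i\ge0$, proves \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:con}]
Write $K=K_v$ and $w=w_v$. Choose generators $x_1,\dots,x_p$ of the polyhedral cone $K$. Decomposing the slope and each jump of $k$, write $k=\sum_ly_lx_l$ with nondecreasing real paths $y_l$. Choose $\Theta>0$ so that $\Theta|u\cdot x_l|\ge1$ whenever $u\preceq v$ and $u\cdot x_l\ne0$.

We first extract from each interval a part of $k$ whose size is comparable to $r_j=w(\phi(t_j))$. For $t\in[t_j,t_{j+1}]$ put
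\[
h_j(t)=\sum_l\min\{y_l(t)-y_l(t_j),\ \Theta r_j\}\,x_l .
\]
On this interval, both $h_j$ and $k-h_j$ have their increments in $K$. The increments of $h_j$ have norm at most $\alpha_0r_j$, where $\alpha_0=\Theta\sum_l|x_l|$. We also have
\begin{equation}\label{eq:h}
\phi(t_j)+h_j(t_{j+1})\in K .
\end{equation}
To see this, let $u\preceq v$. Suppose that the minimum at $t_{j+1}$ equals $\Theta r_j$ for some $l$ with $u\cdot x_l<0$. Then $u\cdot h_j(t_{j+1})\le-r_j\le-u\cdot\phi(t_j)$. If there is no such $l$, then $u\cdot h_j(t_{j+1})=u\cdot(k(t_{j+1})-k(t_j))$, and \eqref{eq:round} applies.

Next we inflate the solution. Let $\gamma=1/(2L\alpha_0)$ and $\lambda=1+\gamma$. For $0\le j<q$, put $g=\lambda^j$ on $(t_j,t_{j+1}]$ and $\tilde\phi=\lambda^j\phi$ on $[t_j,t_{j+1})$. Let $\tilde\phi(t_q)=\lambda^{q-1}\phi(t_q)$. If $\phi=z+k+\chi+\eta$, then $\tilde\phi(t)=\tilde\psi(t)+\int_{(0,t]}g\,d\eta$ on $[0,t_q]$, where
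\[
\tilde\psi(t)=z+\int_{(0,t]}g\,d(k+\chi)+\sum_{1\le j<q,\ t_j\le t}\gamma\lambda^{j-1}\phi(t_j).
\]
The integrals are finite sums of increments, since $g$ is a step function. As $d(\tilde\phi(t))=d(\phi(t))$, it follows that $\tilde\phi=\Gamma(\tilde\psi)$ on $[0,t_q]$.

Define
\[
f(t)=\gamma\lambda^{j-1}\big(h_j(t)-h_j(t_{j+1})\big)\quad\text{for }t\in[t_j,t_{j+1}),\ 1\le j<q,
\]
and $f=0$ elsewhere. The path $\tilde k=\tilde\psi-z-f$ equals $k+\chi$ on $[0,t_1)$. Apart from the increments of $k+\chi$ on $(0,t_1]$, it consists, for each $1\le j<q$, of an extra jump at $t_j$ equal to
\[
\gamma\lambda^{j-1}\big(\phi(t_j)+h_j(t_{j+1})\big),
\]
and of the increments on $(t_j,t_{j+1}]$ of
\[
\lambda^{j-1}k+\gamma\lambda^{j-1}(k-h_j)+\lambda^j\chi .
\]
All of these lie in $K$, by \eqref{eq:h} and the properties of $h_j$. So $\tilde k$ is a $K$-path.

Let $w^*=\sup_{t\le t_q}w(\tilde\phi(t))$, which is finite. Since $\lambda^jr_j\le w^*$, we have $|f|\le\gamma\alpha_0w^*=w^*/(2L)$. Lemma \ref{l:inv}, applied to $\tilde\phi=\Gamma(z+\tilde k+f)$, gives $w^*\le Lw(z)+w^*/2$. Hence $w(\phi(t_q))\le2L\lambda^{1-q}w(z)$. Any $q$ with $\lambda^{q-1}\ge4L$ will do.
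\end{proof}

\begin{proof}[Proof of Proposition \ref{p:low}]
There is $c_0\in(0,1]$ such that
\begin{equation}\label{eq:c0}
(v\cdot z)^+\ge c_0w_v(z),\qquad z\in G,\ v\in\V .
\end{equation}
Indeed, let $u\preceq v$ in the natural preorder. On $G\cap\{v\cdot z\le0\}$ we have $u\cdot z\le0$. The cone $G\cap\{v\cdot z\ge0\}$ has finitely many generators, and each satisfies $v\cdot z>0$ or $u\cdot z\le0$. So $u\cdot z\le\alpha\,v\cdot z$ on that cone.

Fix $v$ and omit it from the notation. Put $c=c_0^2/4$. Let $\rho\ge1$ be an upper bound for $w$ on $A$, and define
\[
\tau=\inf\{t\ge0:w(Z_t)\le\rho\},\qquad H(r)=\inf\{E_z\tau:\ z\in G,\ w(z)\ge r\}.
\]
Then $\tau\le\tau_A$. Let $X'$ be $X$ with its jumps of norm greater than $1$ removed. Choose $\beta\ge1$ such that $E\sup_{s\le t}|X'_s|\le\beta(1+t)$ for all $t$. Fix $r_1$ with $cr_1>\rho$ and $c_0r_1\ge8\beta$.

Let $r>r_1$ and $w(z)\ge r$. Choose $u\sim v$ with $\bar m_u(r)=m(r)$; this is the workload that drains most slowly at level $r$. Put $a=c_0r/2$ and $\theta=\inf\{t:u\cdot X_t\le-a\}$. On $\{\theta\le t\}$,
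\[
\sup_{s\le t}|X'_s|+\sum_{s\le t}\big((u\cdot\Delta X_s)^-\wedge a\big)1_{\{|\Delta X_s|>1\}}\ge a .
\]
Since $\bar m_u(a)\le m(r)$, Markov's inequality gives $P(\theta\le t)\le(\beta+2\beta tm(r))/a$. This is at most $1/2$ for $t=a/(8\beta m(r))$. Hence
\begin{equation}\label{eq:theta}
E\theta\ge c_1r/m(r),\qquad c_1=c_0/(32\beta).
\end{equation}

By \eqref{eq:c0}, $u\cdot z\ge2a$. By \eqref{eq:mono}, $w(Z_t)\ge u\cdot Z_t\ge a>\rho$ for $t<\theta$. So $\tau\ge\theta$. Applying \eqref{eq:c0} again, we get $u'\cdot Z_t\ge c_0a=2cr$ for $t<\theta$ and \emph{every} $u'\sim v$. Suppose that $E\theta<\infty$. By \eqref{eq:mono}, $w(Z_\theta)\ge cr$ unless $u'\cdot\Delta X_\theta<-cr$ for all $u'\sim v$. The mean number of jumps of the latter kind in $[0,\theta]$ is $\kappa(cr)E\theta$. By the strong Markov property,
\begin{equation}\label{eq:rec}
E_z\tau\ge E\theta+\big(1-\kappa(cr)E\theta\big)h\qquad\text{for every finite }h\in[0,H(cr)] .
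\end{equation}

We show that $H(r)\ge\Phi(r):=cc_1\big(D(cr)-D(cr_1)\big)$ for all $r>0$. This is clear for $r\le r_1$. Let $r>r_1$, and suppose that it holds at $cr$. If $E\theta=\infty$, then $H(r)=\infty$. Otherwise take $h=\Phi(cr)^+$ in \eqref{eq:rec}. Since $h\le D(c^2r)$ and $\kappa(cr)D(c^2r)\le1$, we get from \eqref{eq:theta}
\[
H(r)\ge h+E\theta\,\big(1-\kappa(cr)h\big)\ge\Phi(cr)+\frac{c_1r}{m(r)}\big(1-\kappa(cr)D(c^2r)\big).
\]
On the other hand, \eqref{eq:D3} and $m(c^2r)\ge c^2m(r)$ give
\[
\Phi(r)-\Phi(cr)\le cc_1\,\frac{cr}{m(c^2r)}\big(1-\kappa(cr)D(c^2r)\big)\le\frac{c_1r}{m(r)}\big(1-\kappa(cr)D(c^2r)\big).
\]
So $H(r)\ge\Phi(r)$, and induction over the intervals $(c^{-i}r_1,c^{-i-1}r_1]$ covers all $r$. As $D(cr)\ge cD(r)$, we conclude that $E_z\tau_A\ge c^2c_1D_v(w_v(z))-\alpha$. Averaging over $v$ finishes the proof.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{p:cases}]
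1. The matrix $R^{-1}=\sum_k(P^\top)^k$ is nonnegative, and its $i$th row has support $I_i=\{j:j\to i\}$. So $v_j\preceq v_i$ means $I_j\subset I_i$, that is, $j\to i$. Let $x\in K_{v_i}$ and $z=\pi(x)=x+Ry$, where $y\ge0$ and $y_jz_j=0$ for all $j$. Put $W=R^{-1}z=R^{-1}x+y$, so that $W\ge0$. Let $j\in I_i$. If $W_j>0$, then $y_j>0$, hence $z_j=0$, hence $W_j=\sum_lP_{lj}W_l$. Only $l\in I_i$ contribute to this sum. Thus $W_j\le\sum_{l\in I_i}P_{lj}W_l$ for all $j\in I_i$. Iterating, and using that the spectral radius is less than one, we find that $W$ vanishes on $I_i$. So $z\in K_{v_i}$.

2. The natural preorder is the trivial one. For normal reflection, note that $v\cdot n_i\ge0$ for all $i$, so $\V\subset G$.

3. The vectors $d_1,d_2$ are linearly independent, since $\C^o\ne\emptyset$. Write $\V=\{v_1,v_2\}$, with $v_i\cdot d_i>0$ and $v_1\cdot d_2=v_2\cdot d_1=0$. Let $z_i\ne0$ generate the $i$th face of $G$. For $t\ge0$ we have $\pi(z_2-td_2)=z_2$, so $z_2-td_2\notin\C$. Taking $t$ large shows that $v_1\cdot z_2>0$.

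If also $v_1\cdot z_1>0$, then $v_2\preceq v_1$, so $K_{v_1}=\C$, which $\pi$ maps to $0$. Otherwise $v_2\cdot z_1>0$, because $z_1\notin\C$. Then $v_2\not\preceq v_1$, and $K_{v_1}=\{v_1\cdot x\le0\}$. For $x$ in this half plane, either $\pi(x)$ lies on the first face, or $\pi(x)-x$ is a multiple of $d_2$. In both cases $v_1\cdot\pi(x)\le0$. The argument for $v_2$ is symmetric.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:D}]
We have $\bar m_u(r)=1+\int_0^r\nu\{|x|>1:u\cdot x<-s\}\,ds$. The integrand is bounded and nonincreasing, tends to $0$, and is at least $\kappa(s)$ when $u\sim v$. So $m$ is concave, Lipschitz and nondecreasing, with $m(0)=1$, $m(r)=o(r)$, and $m'\ge\kappa$ almost everywhere. In particular $m(\lambda r)\le\lambda m(r)$ and $r\kappa(r)\le m(r)$.

The exponential in \eqref{eq:D} therefore lies between $m(s)/m(r)$ and $1$. This gives the first part of \eqref{eq:D1}, and shows that $D(r)\to\infty$. As $\kappa$ is nonincreasing,
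\[
\kappa(r)D(r)\le\int_0^r\frac{\kappa(s)}{m(s)}\exp\Big(-\int_s^r\frac\kappa m\Big)ds\le1 .
\]
The function $D$ is locally Lipschitz, and
\[
D'=(1-\kappa D)/m\ \ge0\quad\text{almost everywhere.}
\]
Hence $rD'(r)\le r/m(r)\le D(r)$, so $D(r)/r$ is nonincreasing. Subadditivity and $D(\lambda r)\le\lambda D(r)$ follow.

On $[s,r]$ we have $D'\le(1-\kappa(r)D(s))/m(s)$, which gives \eqref{eq:D3}. Finally let $\delta=D(2r)-D(r)$. On $[r,2r]$ we have $m\le2m(r)$, while $1-\kappa D$ is nonnegative and at least $1-\kappa(r)D(r)-\kappa(r)\delta$. Thus
\[
\delta\ge\frac r{2m(r)}\big(1-\kappa(r)D(r)\big)-\frac{r\kappa(r)}{2m(r)}\,\delta\ \ge\ \frac r{2m(r)}\big(1-\kappa(r)D(r)\big)-\frac\delta2,
\]
which is \eqref{eq:D2}.
\end{proof}

\begin{proof}[Verification of Example \ref{ex:fail}]
Since $R$ is triangular, $\Gamma$ is obtained from three successive one-dimensional reflections, and Condition \ref{c:reg} holds. Up to normalization the workloads are $z_1$, $z_1+z_2$ and $z_2+z_3$. The only nontrivial relation in the natural preorder is $v_1\preceq v_2$. The functions $D_{v_1}$ and $D_{v_2}$ are of order $r^b$, and $w_{v_3}=0$ $\nu$-almost everywhere. As $a>b$ and $\xi_3(t)=-t$, the test holds.

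Start from a state with $z_1=r$, and put $t=r^b$. By scaling, the event
\[
\{T_1(t)-S(t)>r,\ \ T_2(t)\le r/2\}
\]
has probability bounded away from $0$ for large $r$. On this event $Z_1+Z_2\ge r/2$ throughout $[0,t]$, by \eqref{eq:mono}, and $Z_1$ vanishes at some time $s\le t$. So $Z_2+Z_3\ge r/2$ at time $s$, and $Z_2+Z_3\ge r/4$ on $[s,s+r/4]$. Hence for each compact $A$ we have $E_z\tau_A\ge z_1/\alpha$ when $z_1$ is large. The first coordinate of $\pi(y+x)$ is at least $x_1$ for $y\in G$, and $\int_{|x|>1}x_1^+\,\nu(dx)=\infty$ because $a<1$. By Lemma \ref{l:ret}, (a) and (c) fail, and by Theorem \ref{th:nec} so does (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} R. Atar and A. Budhiraja. Stability properties of constrained jump-diffusion processes. \emph{Electron. J. Probab.} 7 (2002); arXiv:math/0501014.

\bibitem{ABD} R. Atar, A. Budhiraja and P. Dupuis. On positive recurrence of constrained diffusion processes. \emph{Ann. Probab.} 29 (2001), 979--1000.

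\bibitem{BD} A. Budhiraja and P. Dupuis. Simple necessary and sufficient conditions for the stability of constrained processes. \emph{SIAM J. Appl. Math.} 59 (1999), 1686--1700.

\bibitem{Dai} J. G. Dai. On positive Harris recurrence of multiclass queueing networks: a unified approach via fluid limit models. \emph{Ann. Appl. Probab.} 5 (1995), 49--77.

\bibitem{DF} D. E. Denisov and S. G. Foss. On transience conditions for Markov chains and random walks. \emph{Siberian Math. J.} 44 (2003), 44--57.

\bibitem{Do} R. A. Doney. \emph{Fluctuation Theory for L\'evy Processes.} Lecture Notes in Math. 1897, Springer, 2007.

\bibitem{DI} P. Dupuis and H. Ishii. On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications. \emph{Stochastics Stochastics Rep.} 35 (1991), 31--62.

\bibitem{DW} P. Dupuis and R. J. Williams. Lyapunov functions for semimartingale reflecting Brownian motions. \emph{Ann. Probab.} 22 (1994), 680--702.

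\bibitem{Er} K. B. Erickson. The strong law of large numbers when the mean is undefined. \emph{Trans. Amer. Math. Soc.} 185 (1973), 371--381.

\bibitem{GM} C. M. Goldie and R. A. Maller. Stability of perpetuities. \emph{Ann. Probab.} 28 (2000), 1195--1218.

\bibitem{HR} J. M. Harrison and M. I. Reiman. Reflected Brownian motion on an orthant. \emph{Ann. Probab.} 9 (1981), 302--308.

\bibitem{HW} J. M. Harrison and R. J. Williams. Brownian models of open queueing networks with homogeneous customer populations. \emph{Stochastics} 22 (1987), 77--115.

\bibitem{Ke} O. Kella. Stability and nonproduct form of stochastic fluid networks with L\'evy inputs. \emph{Ann. Appl. Probab.} 6 (1996), 186--199.

\bibitem{KR} O. Kella and S. Ramasubramanian. Asymptotic irrelevance of initial conditions for Skorohod reflection mapping on the nonnegative orthant. \emph{Math. Oper. Res.} 37 (2012), 301--312.

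\bibitem{KW} O. Kella and W. Whitt. Stability and structural properties of stochastic storage networks. \emph{J. Appl. Probab.} 33 (1996), 1169--1180.

\bibitem{Kes} H. Kesten. The limit points of a normalized random walk. \emph{Ann. Math. Statist.} 41 (1970), 1173--1205.

\bibitem{MT} S. P. Meyn and R. L. Tweedie. State-dependent criteria for convergence of Markov chains. \emph{Ann. Appl. Probab.} 4 (1994), 149--168.

\bibitem{Po} S. Popov. Recurrence and transience of open Jackson networks with balanced nodes. arXiv:2609.31183 (2026).

\bibitem{Wh} W. Whitt. \emph{Stochastic-Process Limits.} Springer, 2002.

\end{thebibliography}

\end{document}
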